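% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=1200 \NoBlackBoxes
\def\C{\Bbb C}
\def\P{\Bbb P}
\def\A{\Bbb A}
\def\O{\Cal O}
\def\I{\Cal I}
\def\m{\frak m}
\def\ord{\operatorname{ord}}
\def\Hilb{\operatorname{Hilb}}
\def\vir{^{\text{vir}}}
\def\fl#1{\lfloor #1\rfloor}

\topmatter
\title Geometry on Locally Planar Curves\endtitle
\abstract
For a family $X/B$ of nodal curves, Ran constructed an iterated blowup $W^r(X/B)$ of $X^r/B$ which commutes with base change and parametrizes flags of subschemes of fibres. We find the exact range of this theorem. A generically smooth family of curves satisfies it for a given $r\geq2$ if and only if its fibres are reduced and locally planar and, when $r\geq6$, have at most triple points. The proof rests on a closed formula for the dimension of the punctual flag Hilbert scheme of an arbitrary plane curve singularity, which turns out to depend only on the length and the multiplicity. We also extend Ran's multiple-point formula to fibres with arbitrary singularities.
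\endabstract
\endtopmatter
\document

Enumerative questions about a family of curves $X/B$ often concern the length-$r$ subschemes of its fibres, and are easiest to handle when these subschemes can be built up one point at a time. For nodal curves, Ran \cite{R1} provided a space on which this can be done. Starting from $W^1=X$, he defined $W^r(X/B)$ as the blowup of $W^{r-1}\times_BX$ along the tautological subscheme. His main theorem and its complements \cite{R1, 2.1--2.3} say that $W^r$ maps to the Hilbert scheme, commutes with base change, is the relative flag Hilbert scheme, and is normal and Cohen--Macaulay over a smooth base. From this he derived a relative multiple-point formula.

Families that occur in practice, such as linear systems on a surface, have worse members than nodal curves. In this paper we determine which singularities can be allowed. Consider the condition

\medskip
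\noindent $(P_r)$ {\it Every fibre is reduced and locally planar and, if $r\geq6$, has no point of multiplicity greater than $3$.}
\medskip

\noindent We show that under $(P_r)$ all the properties just listed hold, and that $W^r\to B$ is a flat local complete intersection morphism with reduced fibres. This covers, for every $r$, all double and triple planar points, and in particular all simple singularities. Conversely, {\it every} generically smooth family violating $(P_r)$ fails the base-change property. For planar points of higher multiplicity we give a necessary and sufficient numerical condition for $W^r$ to be the flag Hilbert scheme nonetheless.

The numbers $3$ and $6$ come from a local result. At a plane curve singularity of multiplicity $\mu$, the chains of ideals of colengths $1,2,\dots,r$ form a variety of dimension exactly
$$\Phi_\mu(r)=\Big\lfloor\frac12\sum_{j=1}^{\mu-1}\big(r-\fl{j^2/2}\big)_+\Big\rfloor,$$
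where $t_+=\max(t,0)$. At a node one can list all the ideals, as is done in \cite{R1}. In general we instead bound the dimension of each Hilbert--Samuel stratum of ideals, and balance it against the dimension of a Springer fibre containing the chains that end at a given ideal.

The dimension formula is proved in \S1 and applied to the spaces $W^r$ in \S2. In \S3 we prove the multiple-point formula of \cite{R1, Theorem 3.2} as an identity of localized classes, with no condition on the special fibres or on the map. We then show that it is enumerative for planar singularities of any multiplicity.

The closest earlier results concern nodal curves. For these, flatness, the complete intersection property and normality of the flag Hilbert scheme are in \cite{R2} and \cite{L}, and the blowup description is taken up again in \cite{R3, \S6}. For general planar curves, the ordinary Hilbert scheme is treated in \cite{AIK}, \cite{BGS} and recently \cite{Ra}, and flags of two consecutive lengths in \cite{Re, \S6}. The case $r=2$ is related to the flatness of tangent star cones, see \cite{CK}. Our lower bound follows the idea, used for smooth surfaces in \cite{RT} and going back to Iarrobino, of producing large families from ideals close to a power of the maximal ideal. Multiple-point theory on Hilbert schemes is developed in \cite{K} and \cite{BS}. We do not extend the explicit intersection calculus that \cite{R4} gives in the nodal case.

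We work over $\C$, and all schemes are of finite type.

\heading 1. The flag Hilbert scheme at a planar singularity\endheading

Let $S=\C[[x,y]]$, let $h\in S$ have order $\mu\geq1$, and put $R=S/(h)$. We do not assume that $R$ is reduced. Denote by $F^r_0(R)$ the projective algebraic set of chains of ideals
$$R=I_0\supset I_1\supset\dots\supset I_r,\qquad \dim_\C R/I_j=j.$$

\proclaim{Theorem 1.1} For all $r\geq1$ we have $\dim F^r_0(R)=\Phi_\mu(r)$.\endproclaim

The case $\mu=1$ is trivial, so we assume $\mu\geq2$. It is convenient to put
$$\ell_k(r)=\frac{(k-1)r}2-\frac{k^3-k}{12}+\frac12\fl{k^2/4}.$$
Then
$$\ell_1(r)=0,\qquad \ell_{k+1}(r)-\ell_k(r)=\tfrac12\big(r-\fl{k^2/2}\big),\tag1.1$$
and therefore
$$\Phi_\mu(r)=\max_{1\leq k\leq\mu}\fl{\ell_k(r)}.\tag1.2$$
We begin with the lower bound.

\proclaim{Proposition 1.2} $\dim F^r_0(R)\geq\Phi_\mu(r)$.\endproclaim

\demo{Proof} Let $k$ be the largest integer $\leq\mu$ with $r>\fl{(k-1)^2/2}$. Then $k\geq2$ and $\Phi_\mu(r)=\fl{\ell_k(r)}$. Let $\m$ be the maximal ideal of $R$ and $n_i$ the colength of $\m^i$. The space $G_i=\m^i/\m^{i+1}$ has dimension $H_i=\min(i+1,\mu)$.

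There is an $s\geq0$ such that $H_{s+1}=k$ and such that $c=n_{s+2}-r$ satisfies
$$\fl{k/2}\leq c\leq\fl{k/2}+k-1.$$
Indeed, for $s=k-2$ these inequalities say $\fl{(k-1)^2/2}<r\leq\lceil k^2/2\rceil$, which holds if $k<\mu$. If $k=\mu$, each increase of $s$ by one translates this range of $k$ consecutive integers by $k$.

Write $c=2v+e$ with $e\in\{\fl{k/2},\fl{k/2}+1\}$, and put $w=v+e$. Then $0\leq v\leq\fl{(k-1)/2}$, so $v\leq H_s$ and $2v\leq w\leq k$. Choose a $v$-dimensional $V\subset G_s$, then a $w$-dimensional $W\subset G_{s+1}$ containing $xV+yV$. Finally choose a subspace $I/\m^{s+2}$ of $\m^s/\m^{s+2}$ which meets $G_{s+1}$ in $W$ and has image $V$. Then $I$ is an ideal of colength $r$. Since $\dim(xV+yV)\leq2v$, these ideals form a family of dimension at least
$$v(H_s-v)+(w-2v)(k-w)+v(k-w).$$
The successive quotients of the chain $(I+\m^i)_i$ are killed by $\m$ and have dimensions $H_0,\dots,H_{s-1},H_s-v,k-w$. An arbitrary complete flag in each of them gives a point of $F^r_0(R)$ with $I_r=I$. Adding the dimensions of these flag varieties, we find that $\dim F^r_0(R)$ is at least
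$$T=\sum_{i\leq s+1}\binom{H_i}2-\binom v2-\binom w2-v(k-w).$$
Now
$$\gather\sum_{i\leq s+1}\binom{H_i}2=\frac{(k-1)n_{s+2}}2-\frac{k^3-k}{12},\\
\binom v2+\binom w2+v(k-w)=\frac{(k-1)c}2-\frac{e(k-e)}2.\endgather$$
As $e(k-e)$ equals $\fl{k^2/4}$ or $\fl{k^2/4}-1$, the integer $T$ equals $\ell_k(r)$ or $\ell_k(r)-\frac12$. Hence $T=\fl{\ell_k(r)}$.\qed\enddemo

For the upper bound we use the standard generators of Brian\c con \cite{B} and Iarrobino \cite{I}, which we recall with a proof. Put $A=\C[[x]]$. Let $I\subset S$ have colength $r\geq1$ and order $\nu$, the order being the least order of an element. Let $V_i$ be the space of its initial forms of degree $i$.

Call linear coordinates $x,y$ {\it general for} $I$ if every $V_i$ has a basis whose members are divisible by $x$ exactly $0,1,\dots,\dim V_i-1$ times. This fails only if $x=0$ is a zero of the Wronskian of some nonzero $V_i$ with $i<r$. These Wronskians are nonzero forms, so the number of excluded lines is bounded in terms of $r$.

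\proclaim{Lemma 1.3} In general coordinates there are integers $b_j$, $j\geq0$, with
$$b_0\geq b_1\geq\dots\geq b_\nu,\qquad b_j=j\ \ (j\geq\nu),\qquad\sum_j(b_j-j)=r,$$
and monic polynomials $\phi_j\in A[u]$ of degree $j$, such that $x^{b_j}\phi_j(y/x)\in I$. Moreover $S/I\cong\bigoplus_jA/(x^{b_j-j})$ as an $A$-module.\endproclaim

\demo{Proof} Define the leading monomial of a series to be the monomial of its initial form with least $x$-exponent. Let $E$ be the set of leading monomials of elements of $I$. It is stable under multiplication by $x$ and $y$, and
$$x^ay^j\in E\iff a<\dim V_{a+j}.$$
The monomials outside $E$ of degree $\geq n$ form a basis of the image of $(x,y)^n$ in $S/I$.

Let $b_j$ be the least degree of a monomial in $E$ with $y$-exponent $j$. Then $\sum(b_j-j)=r$, and $b_j=j$ exactly when $j\geq\nu$. If $x^ay^j\in E$ and $a>0$, then $x^{a-1}y^{j+1}\in E$. Thus $b_{j+1}\leq b_j$ for $j<\nu$.

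Modulo $I$, the monomial $x^{b_j-j}y^j$ is a linear combination of monomials $x^ay^i$ with $i<\nu$ and $b_j\leq a+i<b_i$. These inequalities force $i<j$, which gives $\phi_j$.

The polynomial $P_j=x^j\phi_j(y/x)$ is distinguished of degree $j$ in $y$, and $P_\nu\in I$. By Weierstrass division, $P_0,\dots,P_{\nu-1}$ generate $S/I$ over $A$. Since $x^{b_j-j}P_j\in I$, comparing lengths gives the last assertion.\qed\enddemo

We next parametrize such generators. Fix $k\geq1$ and integers $b_0\geq\dots\geq b_{k-1}\geq0$. For $0\leq i<j<k$ put
$$d_{ij}=b_i-b_j,\qquad N_{ij}=(d_{ij}-1)_+.$$
Sums of these quantities are over all such pairs unless otherwise indicated. Let $q$ be the number of pairs with $d_{ij}\geq1$, and $q_1$ the number with $d_{ij}=1$. Then
$$\sum d_{ij}=q+\sum N_{ij}=2q-q_1+\sum(d_{ij}-2)_+.\tag1.3$$

Over any commutative ring, sequences $\phi_0=1,\phi_1,\dots,\phi_k$ of monic polynomials of degrees $0,\dots,k$ correspond bijectively to arrays $(a_{ij})_{0\leq i\leq j<k}$, by the rule
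$$\phi_{j+1}=u\phi_j-\sum_{i\leq j}a_{ij}\phi_i.\tag1.4$$
The bijection is polynomial in both directions. (It is the description of Hessenberg matrices familiar from \cite{Ko}.) The lattice
$$L=\bigoplus_{j<k}Ax^{b_j}\phi_j\ \subset\ A[u]/(\phi_k)\tag1.5$$
is stable under multiplication by $xu$ if and only if
$$\ord_xa_{ij}\geq N_{ij}\qquad(i<j).\tag1.6$$

Fix an integer $M$ that is large compared with $k$ and $b_0$. Let $\Lambda$ be the space of arrays over $A/(x^M)$ satisfying (1.6). It is an affine space of dimension $M\binom{k+1}2-\sum N_{ij}$. For a given monic $\phi\in A[u]$ of degree $k$, let $Z(b,\phi)$ be the set of $xu$-stable lattices (1.5) with $\phi_k=\phi$. It is a constructible subset of a Grassmannian of subspaces of $A[u]/(\phi,x^M)$. The following estimate is the heart of the matter.

\proclaim{Proposition 1.4} For $k\geq2$ and all $b,\phi$,
$$\dim Z(b,\phi)\leq\tfrac12\sum d_{ij}+\tfrac12\fl{k^2/4}.$$\endproclaim

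\demo{Proof} {\it Step 1: reduction to $\phi=u^k$.} Let $\Lambda_\phi\subset\Lambda$ be defined by $\phi_k\equiv\phi \bmod x^M$. It maps onto $Z(b,\phi)$. Two sequences give the same lattice exactly when
$$\phi'_j-\phi_j\in\sum_{i<j}Ax^{d_{ij}}\phi_i\qquad(j<k).$$
So the fibres have dimension $M\binom k2-\sum d_{ij}$.

Write $\phi_k=u^k+c_1u^{k-1}+\dots+c_k$. Say that $a_{i,i+l}$ has {\it level} $l$ and weight $l+1$. The recursion (1.4) shows the following.

\roster
\item"(a)" $c_{l+1}$ is homogeneous of weight $l+1$. It equals $-\sum_ia_{i,i+l}$ plus a polynomial in the entries of level less than $l$.
\item"(b)" If all entries of positive level vanish, then $\phi_k=\prod_j(u-a_{jj})$.
\endroster

The map $(c_1,\dots,c_k)$ on $\Lambda$ is thus equivariant for a $\C^*$-action with positive weights. By semicontinuity of fibre dimension, no fibre has larger dimension than its zero fibre $\Lambda_0$. Define $\epsilon$ by
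$$\dim\Lambda_0=M\binom k2-\sum N_{ij}+\epsilon.$$
Then (1.3) gives
$$\dim Z(b,\phi)\leq q+\epsilon.\tag1.7$$

{\it Step 2: a first bound for $\epsilon$.} For $1\leq l<k$ let $s_l=\min_id_{i,i+l}$, so that $s_l\geq ls_1$. Choose one entry of each level $l\geq0$, called its {\it pivot}, taking for $l\geq1$ an entry where this minimum is attained. By (a), the equations $c_1=\dots=c_k=0$ just express the pivots as polynomials in the other $\binom k2$ entries.

Reduce the points of $\Lambda_0$ modulo $x$. The entries with $N_{ij}>0$ become zero. Given the entries of positive level, there are only finitely many possibilities for those of level zero. Indeed, by (a) and (b) the top-degree parts of the equations they satisfy are, up to sign, the elementary symmetric functions, which have no common zero at infinity. So the reductions form a set of dimension at most $\binom k2-\#\{N_{ij}>0\}$.

A point of $\Lambda_0$ is determined by its reduction and the higher coefficients of its non-pivot entries. The number of such coefficients not forced to vanish by (1.6) is
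$$(M-1)\binom k2-\sum(N_{ij}-1)_++\sum_{l\geq1}(s_l-2)_+.$$
Therefore
$$\epsilon\leq\sum_{l=1}^{k-1}(s_l-2)_+.\tag1.8$$

{\it Step 3: an improvement when $s_1\geq3$.} Put $v=\fl{s_1/2}$. We claim that $\ord a_{jj}\geq v$ for all $j$ at every point of $\Lambda_0$. Suppose that the least of these orders is $w<v$. An entry of level $l\geq1$ has order at least
$$ls_1-1\geq(l+1)(s_1-1)/2>(l+1)w.$$
Hence the coefficient of $x^{nw}$ in $c_n$ is, up to sign, the $n$-th elementary symmetric function of the coefficients of $x^w$ in the $a_{jj}$. This holds for $n=1,\dots,k$, so all these coefficients vanish, a contradiction.

Through its non-pivot entries, $\Lambda_0$ is therefore a closed subset of the affine space $\Lambda'$ in which those entries satisfy (1.6) and $\ord a_{jj}\geq v$. Computing $\dim\Lambda'$ gives
$$\epsilon\leq\sum_{l=1}^{k-1}(s_l-2)-(k-1)(v-1).\tag1.9$$

If $k\geq3$, this inequality is strict. To see this, take the entries of level zero to be $x^v(1,\omega,\omega^2,0,\dots,0)$, where $\omega$ is a primitive cube root of unity. Take all non-pivot entries of positive level to be zero. This is a point of $\Lambda'$. The equation $c_2=0$ makes the pivot of level one zero, and $c_3=0$ then makes the pivot of level two equal to $-x^{3v}$. Since $3v<2s_1-1\leq s_2-1$, this violates (1.6). So $\Lambda_0\neq\Lambda'$.

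{\it Step 4: conclusion.} If $k=2$, then (1.7)--(1.9) give $\dim Z(b,\phi)\leq\lceil d_{01}/2\rceil$, as required. Let $k\geq3$. We have
$$\epsilon\leq\sum_{l=2}^{k-1}(s_l-2)_+.\tag1.10$$
For $s_1\leq2$ this is (1.8). For $s_1\geq3$ it follows from the strict form of (1.9), because $(k-1)(v-1)+1\geq2v-1\geq s_1-2$.

By (1.3) and (1.7), it remains to show that
$$q_1+2\epsilon-\sum(d_{ij}-2)_+\leq\fl{k^2/4}.$$
Each level $2\leq l\leq k-2$ has at least two entries. Level $k-1$ has one, and $D=d_{0,k-1}$ equals $\sum_id_{i,i+1}$. Thus (1.10) gives
$$2\epsilon-\sum(d_{ij}-2)_+\leq\eta:=(D-2)_+-\sum_i(d_{i,i+1}-2)_+.$$
Let $e_1,\dots,e_t$ be the multiplicities of the distinct values of the $b_j$, taken in order. Let $t'$ be the number of $i$ with $d_{i,i+1}\geq2$. Then $q_1+t'\leq\sum e_ie_{i+1}$. If $D<2$ then $\eta=0$, and otherwise
$$\eta=\sum_i\min(d_{i,i+1},2)-2=t+t'-3.$$
In either case
$$\align q_1+\eta&\leq\sum e_ie_{i+1}+(t-3)_+\leq\sum e_ie_{i+1}+\sum e_ie_{i+3}\\
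&\leq(e_1+e_3+\cdots)(e_2+e_4+\cdots)\leq\fl{k^2/4}.\qed\endalign$$
\enddemo

\demo{Proof of Theorem 1.1} Only the upper bound remains. Regard $I=I_r$ as an ideal of $S$ containing $h$, so that its order $\nu$ is at most $\mu$. We can choose finitely many coordinate systems, with $x$ never dividing the initial form of $h$, such that one of them is general for any given $I$. There are finitely many possible sequences $(b_j)$. So we may fix the coordinates and the sequence.

A chain ending at $I$ gives an $x$-stable complete flag in $S/I$. For a nilpotent operator with Jordan blocks $\lambda_0\geq\lambda_1\geq\cdots$, the variety of stable complete flags has dimension $\sum j\lambda_j$ \cite{Sp}. Here $\lambda_j=b_j-j$ by Lemma 1.3.

If $k=\nu$ or $k=\nu+1$, then $b_0\geq\dots\geq b_{k-1}$ and $\sum d_{ij}=\sum_{j<k}(k-1-2j)b_j$. So the chains ending at $I$ form a set of dimension at most
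$$\sum_{j<k}j(b_j-j)=\frac{(k-1)r}2-\frac{k^3-k}{12}-\frac12\sum d_{ij}.\tag1.11$$

Suppose that $\nu\geq\mu-1$, and take $k=\mu$. By Weierstrass preparation we may assume $h=x^\mu\phi(y/x)$, with $\phi\in A[u]$ monic of degree $\mu$. The substitution $y=xu$ embeds $R$ in $A[u]/(\phi)$. The ideal $I/(h)$ contains the lattice (1.5), and both have colength $r$ in $R$. Hence $I/(h)\in Z(b,\phi)$. Adding the bound of Proposition 1.4 to (1.11) gives $\ell_\mu(r)$.

Suppose that $\nu\leq\mu-2$, and take $k=\nu$. We now disregard the condition $h\in I$. The preceding argument, with $P_\nu$ in place of $h$, shows that any choice of $\phi_1,\dots,\phi_\nu$ as in Lemma 1.3 satisfies (1.6), and that the $x^{b_j}\phi_j(y/x)$, $j\leq\nu$, generate $I$. For $M>r$, Nakayama's lemma shows that the resulting point of $\Lambda$ determines $I$.

We may add to each $\phi_j$, $j\leq\nu$, any element of $\sum_{i<j}Ax^{b_i-b_j}\phi_i$ without changing $I$. So the ideals in question form a set of dimension at most
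$$\sum_{i<j\leq\nu}(b_i-b_j)-\sum N_{ij}=q+\sum_{i<\nu}(b_i-\nu)=q+r-\binom{\nu+1}2,$$
in agreement with \cite{B} and \cite{I}. If $d_{ij}=1$ then $b_i$ and $b_j$ have opposite parity, so $q_1\leq\fl{\nu^2/4}$. By (1.3), $2q\leq\sum d_{ij}+\fl{\nu^2/4}$. Adding (1.11) and using (1.1), we obtain the bound
$$\ell_\nu(r)+r-\binom{\nu+1}2=\ell_{\nu+2}(r).$$

In both cases the dimension is at most $\ell_n(r)$ for some $n\leq\mu$, and (1.2) completes the proof.\qed\enddemo

Evaluating the formula gives the following.

\proclaim{Corollary 1.5} We have $\Phi_2(r)=\fl{r/2}$ and $\Phi_3(r)=r-1$ for all $r\geq1$. For $\mu\geq4$, the number $\Phi_\mu(r)$ equals $r-1$ if $r\leq5$, equals $r$ if $r=6,7$, and exceeds $r$ if $r\geq8$.\endproclaim

\heading 2. Parameter spaces\endheading

A {\it family of curves} is a flat projective morphism $X\to B$ whose fibres have all their irreducible components of dimension one. A curve is {\it locally planar} if its completed local rings have the form $\C[[x,y]]/(h)$.

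Let $F^r=F^r(X/B)$ be the relative flag Hilbert scheme. For a $B$-scheme $T$, its $T$-points are the chains
$$Z_1\subset\dots\subset Z_r\subset T\times_BX$$
with $Z_j$ finite and flat of degree $j$ over $T$. Its formation commutes with base change.

The sheaf
$$\Cal L_r=\ker(\O_{Z_r}\to\O_{Z_{r-1}})$$
is invertible as an $\O_T$-module. It is therefore a line bundle on the graph of a morphism $p_r:T\to X$, and this graph lies in $Z_r$. Thus extending $Z_{r-1}$ to $Z_r$ amounts to choosing $p_r$ and an invertible quotient of $(1,p_r)^*\I_{Z_{r-1}}$. In other words,
$$F^r=\operatorname{Proj}\operatorname{Sym}\I_{Z_{r-1}}\quad\text{over }F^{r-1}\times_BX,\tag2.1$$
as is well known for surfaces \cite{ES}. The open subscheme $U^r\subset F^r$ where $p_1,\dots,p_r$ are distinct is the complement of the diagonals in $X^r/B$.

Ran's construction makes sense for any family. Put $W^1=X$. Given a closed subscheme $W^{r-1}\subset F^{r-1}$, let $\Gamma^r\subset W^{r-1}\times_BX$ be the restriction of $Z_{r-1}$. Let $W^r=W^r(X/B)$ be the blowup along $\Gamma^r$, with exceptional divisor $\Delta^r$.

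\proclaim{Lemma 2.1} The scheme $W^r$ is the schematic closure of $U^r$ in $F^r$. In particular there is a morphism $J_r:W^r\to\Hilb^r(X/B)$.\endproclaim

\demo{Proof} Since $Z_{r-1}$ is flat, its ideal restricts to the ideal of $\Gamma^r$. The Rees algebra is a quotient of the symmetric algebra, so (2.1) embeds $W^r$ in $F^r$ as a closed subscheme.

By induction and flatness, $U^{r-1}\times_BX$ is schematically dense in $W^{r-1}\times_BX$. Hence $U^r$ is schematically dense in the complement of $\Gamma^r$, which is itself schematically dense in the blowup.\qed\enddemo

For any $B'\to B$, with $X'=X\times_BB'$, we obtain a closed embedding
$$W^r(X'/B')\subset W^r(X/B)\times_BB'.\tag2.2$$
Commutation with base change means that (2.2) is always an equality.

We shall also use the following remark. Let $s\leq r$, and consider the open part of $F^r$ where each $p_j$ with $j>s$ differs from all the earlier points. It is isomorphic to an open subscheme of $F^s\times_B(X^{r-s}/B)$ which surjects onto $F^s$. By Lemma 2.1 and flatness, on this open part
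$$W^r=W^s\times_B(X^{r-s}/B).\tag2.3$$

The next lemma is an analogue of the presentation of the flag Hilbert scheme of the plane used in \cite{GNR}.

\proclaim{Lemma 2.2} If the fibres are locally planar, then $F^r$ is locally the zero scheme of $N$ functions on a smooth $B$-scheme of relative dimension $N+r$, for some $N$.\endproclaim

\demo{Proof} Locally $X$ is a hypersurface $h=0$ in a smooth $B$-scheme $\Sigma$ of relative dimension two. Indeed, embed $X$ locally in $\A^n_B$. Near a given point the fibre is cut out by $n-1$ functions, of which $n-2$ have independent differentials. By flatness these lift to generators of the ideal of $X$.

Let $\Cal J$ be the ideal of $Z_{r-1}$ in $F^{r-1}\times_B\Sigma$. It is flat over $F^{r-1}$. On each fibre it is an ideal on a smooth surface, so has projective dimension at most one. Hence there is locally an exact sequence
$$0\to\O^a\to\O^{a+1}\to\Cal J\to0.$$
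Then $\I_{Z_{r-1}}=\Cal J/(h)$ has $a+1$ generators and $a+1$ relations as a module on $F^{r-1}\times_B\Sigma$. Its symmetric powers of positive degree are the same over $\Sigma$ as over $X$. By (2.1), $F^r$ is locally cut out by $a+1$ equations in $F^{r-1}\times_B\Sigma\times\P^a$. The lemma follows by induction from $F^0=B$.\qed\enddemo

\proclaim{Proposition 2.3} Let $C$ be a reduced locally planar projective curve whose largest multiplicity is $\mu$, and let $r\geq2$. Let $U^r_{\text{sm}}\subset U^r$ be the locus where all the $p_i$ are smooth points of $C$. The complements of $U^r$ and of $U^r_{\text{sm}}$ in $F^r(C)$ both have dimension $\max(r-1,\Phi_\mu(r))$. In particular
$$\dim F^r(C)=\max(r,\Phi_\mu(r)).$$\endproclaim

\demo{Proof} As an algebraic set, a fibre of $F^r(C)\to C^r$ is the product of the punctual flag varieties at the points that occur. Smooth points contribute trivial factors. So the part of the complement where all $p_i$ are smooth has dimension $r-1$.

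The function $\Phi_\mu(n)$ is nondecreasing in $\mu$. As a function of $n$ it is the integer part of a convex function vanishing at $0$, hence is superadditive. By Theorem 1.1, the locus where $p_i$ is singular for exactly $n\geq1$ indices $i$ therefore has dimension at most $r-n+\Phi_\mu(n)$. By convexity this is largest at $n=1$ or $n=r$, where it equals $r-1$ or $\Phi_\mu(r)$. The latter value is attained by the flags supported at a point of multiplicity $\mu$.\qed\enddemo

We can now prove the main result.

\proclaim{Theorem 2.4} Let $X/B$ be a family of curves and $r\geq2$.

(i) Suppose that $(P_r)$ holds. Then $W^r(X/B)=F^r(X/B)$, and its formation commutes with arbitrary base change. The morphism $W^r\to B$ is a flat local complete intersection with reduced $r$-dimensional fibres. If $B$ is reduced or Cohen--Macaulay, so is $W^r$. If $B$ is a normal variety and the generic fibre is smooth, then $W^r$ is normal.

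(ii) Suppose that $B$ is a variety and the generic fibre is smooth. If $W^r(X/B)_b=W^r(X_b)$ for every closed point $b$, even only as sets, then $(P_r)$ holds.

(iii) A reduced projective curve $C$ satisfies $(P_r)$ if and only if $U^r$ is dense in $F^r(C)$.\endproclaim

\demo{Proof} (i) By Corollary 1.5 and Proposition 2.3, every closed fibre of $F^r\to B$ has dimension $r$, and the complement of $U^r_{\text{sm}}$ in it has dimension $r-1$. So the equations of Lemma 2.2 form a regular sequence on each fibre. It follows that $F^r\to B$ is a flat local complete intersection. Its fibres are Cohen--Macaulay and contain $U^r_{\text{sm}}$ as a dense open set, so they are reduced.

At any closed point, the ideal of $F^r\setminus U^r$ thus contains an element which is a nonzerodivisor on the fibre. By flatness it is a nonzerodivisor on $F^r$. Hence $U^r$ is schematically dense, and $W^r=F^r$ by Lemma 2.1. Since $(P_r)$ is preserved by base change, (2.2) is always an equality.

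Reducedness, the Cohen--Macaulay property and Serre's condition $S_2$ pass from $B$ to $W^r$, because the morphism is flat and its fibres have these properties. Let $B$ be normal with smooth generic fibre. A point of codimension one on $W^r$ either lies in the generic fibre, which is smooth, or is a generic point of a fibre over a point of codimension one. In both cases the morphism is smooth there and the base is regular. So $W^r$ is normal.

(iii) One direction follows from (i). Suppose that $U^r$ is dense. By (2.3), $U^s$ is dense in $F^s(C)$ for all $s\leq r$, so its complement has dimension less than $s$. A point of embedding dimension $n$ contributes a $\P^{n-1}$ to $F^2(C)\setminus U^2$. So $n\leq2$, and $C$ is locally planar. If $r\geq6$, then Proposition 2.3 gives $\Phi_\mu(6)<6$, so $\mu\leq3$.

(ii) Let $C=X_b$. Choose a smooth pointed curve $(B',0)\to(B,b)$ over which all the other fibres are smooth. By (2.2),
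$$W^r(C)\subset W^r(X'/B')_0\subset W^r(X/B)_b.$$
So we may assume $B=B'$, and then $X$ is a reduced surface. By (2.3),
$$W^s(X/B)_0=W^s(C)\quad\text{as sets, for all }s\leq r.\tag2.4$$

For $p\in C$, embed the analytic germ $(X,p)$ over $B$ in $\C^n\times B$, with $n=\dim T_pC$. Let $E_p\subset\P^{n-1}$ be the fibre of $W^2(X/B)$ over $(p,p)$. It contains every limit at $p$ of directions of secant lines to fibres, or of tangent lines at smooth points of fibres. By (2.4), the union of the $E_p$ is the exceptional divisor of the surface $W^2(C)$. Hence $\dim E_p\leq1$ for all $p$, and $E_p$ is finite for all but finitely many $p$.

If $\dim E_p<k\leq n$, we can choose a linear map $\C^n\to\C^k$ whose kernel contains no line of $E_p$. The induced map
$$\psi:(X,p)\to(\C^k\times B,0)$$
is then injective near $p$, since otherwise a limit of secant directions would lie in the kernel. In particular $\psi$ is finite.

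When $E_p$ is finite, take $k=1$. Then $\psi$ is a finite injective map from a reduced surface germ to a smooth one, hence an isomorphism. So $C$ is smooth outside a finite set.

Now let $p$ be any point with $n\geq2$, and take $k=2$. In a punctured neighbourhood of $p$, the surface $X$ is smooth over $B$ and the tangent lines to its fibres avoid the kernel. So $\psi$ is an injective immersion there. Its image is a hypersurface germ in a smooth threefold with at most an isolated singularity, hence is normal. Being finite and bimeromorphic onto this image, $\psi$ is an embedding. Thus $C$ is locally planar. As it is generically reduced, it is reduced.

Finally, suppose that $r\geq6$ and $C$ has a point of multiplicity $\mu\geq4$. Since $\Phi_\mu(6)=6$, all fibres of $F^6(X/B)$ have dimension $6$. By Lemma 2.2 it is flat over $B$, so $U^6$ is dense in it. Then (2.4) says that $U^6$ is dense in $F^6(C)$, contradicting (iii).\qed\enddemo

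When $(P_r)$ fails, the blowup may still be the flag Hilbert scheme, provided the bad fibres are rare enough. Theorem 1.1 says exactly how rare they must be.

\proclaim{Theorem 2.5} Let $X/B$ be a family of reduced locally planar curves over a Cohen--Macaulay variety, and let $r\geq2$. Let $B_\mu$ be the locus of fibres having a point of multiplicity $\geq\mu$. Then $W^r(X/B)=F^r(X/B)$ if and only if
$$\operatorname{codim}(B_\mu,B)>\Phi_\mu(r)-r\quad\text{whenever }B_\mu\neq\emptyset.$$
In that case $W^r$ is Cohen--Macaulay.\endproclaim

\demo{Proof} By Proposition 2.3,
$$\dim(F^r\setminus U^r)=\max_{B_\mu\neq\emptyset}\big(\dim B_\mu+\max(r-1,\Phi_\mu(r))\big).$$
So the stated condition says that $\dim(F^r\setminus U^r)<\dim B+r=\dim U^r$. This is necessary for $U^r$ to be dense.

If it holds, Lemma 2.2 shows that $F^r$ is Cohen--Macaulay of pure dimension $\dim B+r$. Then $U^r$ contains all its associated points, and Lemma 2.1 applies.\qed\enddemo

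\remark{Example 2.6} Consider a one-parameter family of reduced locally planar curves, with smooth generic fibre, in which some fibre has a point of multiplicity at least $4$. Then $W^r$ commutes with base change exactly for $r\leq5$. It equals the flag Hilbert scheme exactly for $r\leq7$.\endremark

We also obtain a nested counterpart of the irreducibility theorem of \cite{AIK}.

\proclaim{Corollary 2.7} Let $C$ be an integral projective curve. The nested Hilbert schemes $\Hilb^{r_1,\dots,r_t}(C)$ are irreducible for all $r_1<\dots<r_t$ if and only if $C$ is locally planar with at most triple points.\endproclaim

\demo{Proof} Every chain of finite subschemes can be refined to a full one, so $F^{r_t}(C)$ surjects onto $\Hilb^{r_1,\dots,r_t}(C)$. Since $U^r$ is irreducible, the assertion follows from Theorem 2.4(iii).\qed\enddemo

\heading 3. Multiple-point formulae\endheading

Let $X/B$ be a family of curves over a variety, with reduced generic fibre. We make no assumption on the other fibres. By Lemma 2.1, $W^r$ is reduced of pure dimension $\dim B+r$, and each $\Delta^k$, $k\leq r$, pulls back to an effective Cartier divisor on it. We denote this pullback by the same symbol. Put $H^r=J_r(W^r)$, the closure of the locus of reduced subschemes. Then
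$$J_{r*}[W^r]=r!\,[H^r].\tag3.1$$

Let $f:X\to Y$ be a morphism to a smooth quasi-projective variety of dimension $m\geq1$, and write $f_k=f\circ p_k$. Following \cite{R1, \S3}, define an operational class on $W^r$ by
$$m_r(f)=\prod_{k=2}^r\Big((f_1,f_k)^*[\Delta_Y]-\Delta^k\Big\{\frac{f_1^*c(T_Y)}{1+\Delta^k}\Big\}_{m-1}\Big).\tag3.2$$
To avoid hypotheses on $f$, we shall apply the residual intersection formula to the universal map from $Z_r$ to $Y$, and pull back afterwards.

For $Z\to T$ finite and flat of degree $r$, let $P(Z)$ be the $T$-scheme whose $V$-points are the morphisms $Z\times_TV\to Y$. This Weil restriction exists, and is separated and smooth of relative dimension $rm$ \cite{BLR, \S7.6}. The constant maps define
$$c:T\times Y\to P(Z).$$
This is a closed embedding, since after the faithfully flat base change $Z\to T$ it becomes a section of an evaluation map. Both sides are smooth over $T$, so $c$ is a regular embedding of codimension $(r-1)m$.

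If $Z\subset T\times_BX$, then $f$ defines a section $\sigma:T\to P(Z)$. The scheme $\sigma^{-1}(T\times Y)$ is the locus where $f$ maps $Z$ to a reduced point. We call it $M_r(f)$ when $T=W^r$, and $\overline M_r(f)$ when $T=\Hilb^r(X/B)$. The refined Gysin map of $c$ gives classes
$$[M_r(f)]\vir=c^![W^r],\qquad[\overline M_r(f)]\vir=c^![H^r]$$
on these two schemes. Both have dimension
$$e=\dim B+r-(r-1)m.$$

Take $T=W^r$, and let $Q_k\subset P(Z_r)$ be the subscheme of maps that are constant on $Z_k$. Thus
$$P(Z_r)=Q_1\supset Q_2\supset\dots\supset Q_r=W^r\times Y.$$
Let $v_k:P(Z_r)\to Y$ be evaluation at $p_k$.

\proclaim{Lemma 3.1} Each $Q_k$ is smooth over $W^r$, and for $k\geq2$ it is regularly embedded in $Q_{k-1}$ with codimension $m$. On $Q_{k-1}$, the ideal of $(v_1,v_k)^{-1}(\Delta_Y)$ is the product of the ideals of $\Delta^k$ and $Q_k$.\endproclaim

\demo{Proof} We first check that restriction $P(Z_r)\to P(Z_k)$ is smooth. Let $V_0\subset V$ be a square-zero thickening of affine $T$-schemes. Compatible maps to $Y$ from $Z_r\times_TV_0$ and $Z_k\times_TV$ glue to a map on their union. This map extends to $Z_r\times_TV$, because $Y$ is smooth and the union is defined by a square-zero ideal.

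Now $Q_k$ is the inverse image of $T\times Y\subset P(Z_k)$. So it is smooth over $T$ of relative dimension $(r-k+1)m$, which gives the first assertion.

Over $Q_{k-1}$, consider the map $Z_k\to Y\times Y$ whose components are the constant map $v_1$ and the universal map. Let $\Cal K\subset\O_{Z_k}$ be the ideal of the inverse image of $\Delta_Y$. The two components agree on $Z_{k-1}$, so $\Cal K\subset\Cal L_k$. Since $\Cal L_k$ is invertible over $Q_{k-1}$, we have $\Cal K=\frak a\Cal L_k$ for an ideal $\frak a\subset\O_{Q_{k-1}}$.

As $\Cal L_k$ is locally a direct summand of $\O_{Z_k}$, the two components agree after a base change exactly when $\frak a$ maps to zero. So $\frak a$ is the ideal of $Q_k$.

Evaluation at $p_k$ takes $\Cal L_k$ onto the ideal of $\Delta^k$. It takes $\Cal K$ onto the ideal of $(v_1,v_k)^{-1}(\Delta_Y)$. This proves the second assertion.\qed\enddemo

\proclaim{Theorem 3.2} Let $X/B$ and $f$ be as above, and let $r\geq2$.

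(i) The image of $[M_r(f)]\vir$ in $A_e(W^r)$ is $m_r(f)\cap[W^r]$, and
$$J_{r*}[M_r(f)]\vir=r!\,[\overline M_r(f)]\vir.$$

(ii) If $\dim M_r(f)=e$, then $m_r(f)\cap[W^r]$ is represented by a positive cycle with support $M_r(f)$. This cycle is $[M_r(f)]$ if $W^r$ is Cohen--Macaulay, in particular if $B$ is Cohen--Macaulay and $(P_r)$ holds.

(iii) Suppose that $B$ is Cohen--Macaulay and the fibres are reduced and locally planar, of arbitrary multiplicity. If $\dim\overline M_r(f)=e$, then in $A_e(\Hilb^r(X/B))$
$$r!\,[\overline M_r(f)]=J_{r*}\big(m_r(f)\cap[W^r]\big).$$\endproclaim

\demo{Proof} (i) We use the following case of the residual intersection theorem \cite{F, Theorem 9.2}. Let $V$ be pure-dimensional and $g=(g_1,g_2):V\to Y\times Y$. Suppose that the ideal of $g^{-1}(\Delta_Y)$ is the product of the ideals of an effective Cartier divisor $D$ and of a subscheme $V'$ regularly embedded with codimension $m$. Then in $A_*(V)$
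$$[V']=\Big(g^*[\Delta_Y]-D\Big\{\frac{g_1^*c(T_Y)}{1+D}\Big\}_{m-1}\Big)\cap[V].$$
By Lemma 3.1 this applies to $Q_k\subset Q_{k-1}$ for $k=2,\dots,r$. With the projection formula it gives
$$c_*[W^r\times Y]=\widetilde m_r\cap[P(Z_r)],$$
where $\widetilde m_r$ is the product (3.2) with $v_k$ in place of $f_k$.

The section $\sigma$ is a regular embedding, and $v_k\circ\sigma=f_k$. Pulling back by $\sigma$ therefore turns the right side into $m_r(f)\cap[W^r]$. It turns the left side into the image of $\sigma^![W^r\times Y]$. By commutativity of Gysin maps \cite{F, Theorem 6.4},
$$\sigma^![W^r\times Y]=\sigma^!c^![P(Z_r)]=c^!\sigma^![P(Z_r)]=c^![W^r].$$
This is the first assertion.

The embedding $c$ over $W^r$ is the base change of the one over $\Hilb^r(X/B)$, and has the same codimension. So the second assertion follows from (3.1) and the compatibility of $c^!$ with proper pushforward \cite{F, Theorem 6.2}.

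(ii) A proper intersection with a regular embedding has positive multiplicity along each component. In a Cohen--Macaulay scheme this multiplicity is the length \cite{F, \S7.1}. Now apply (i) and Theorem 2.4.

(iii) For a reduced locally planar curve $C$, the scheme $\Hilb^r(C)$ is reduced of pure dimension $r$, and the reduced subschemes are dense in it \cite{AIK}, \cite{BGS}. Analytically near a given finite subscheme, $X$ is a hypersurface in a smooth relative surface $\Sigma$. So $\Hilb^r(X/B)$ is locally cut out by $r$ equations in $\Hilb^r(\Sigma/B)$, which is smooth of relative dimension $2r$ \cite{Fo}.

Hence $\Hilb^r(X/B)$ is flat over $B$, Cohen--Macaulay and reduced, and it equals $H^r$. As in (ii), we get $[\overline M_r(f)]\vir=[\overline M_r(f)]$, and (i) completes the proof.\qed\enddemo

\proclaim{Corollary 3.3} If $m_r(f)\cap[W^r]\neq0$, then $f$ maps some length-$r$ subscheme of a fibre of $X/B$ to a reduced point.\endproclaim

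\remark{Remark 3.4} The dimension hypothesis in Theorem 3.2(iii) is imposed on the Hilbert scheme only. A subscheme at a singular point may carry a positive-dimensional family of flags, so that $M_r(f)$ has excess dimension while $\overline M_r(f)$ does not. Formula (3.2) remains enumerative in that situation.\endremark

\Refs
\widestnumber\key{GNR}

\ref\key AIK\by A. Altman, A. Iarrobino and S. Kleiman\paper Irreducibility of the compactified Jacobian\inbook Real and complex singularities (Oslo, 1976)\publ Sijthoff and Noordhoff\yr1977\pages1--12\endref

\ref\key BS\by G. B\'erczi and A. Szenes\paper Multiple-point residue formulas for holomorphic maps\paperinfo arXiv:2112.15502\endref

\ref\key BLR\by S. Bosch, W. L\"utkebohmert and M. Raynaud\book N\'eron models\publ Springer\yr1990\endref

\ref\key B\by J. Brian\c con\paper Description de $\Hilb^n\C\{x,y\}$\jour Invent. Math.\vol41\yr1977\pages45--89\endref

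\ref\key BGS\by J. Brian\c con, M. Granger and J.-P. Speder\paper Sur le sch\'ema de Hilbert d'une courbe plane\jour Ann. Sci. \'Ecole Norm. Sup.\vol14\yr1981\pages1--25\endref

\ref\key CK\by S. J. Colley and G. Kennedy\paper Detecting flat normal cones using Segre classes\paperinfo arXiv:math/0010067\endref

\ref\key ES\by G. Ellingsrud and S. A. Str\o mme\paper An intersection number for the punctual Hilbert scheme of a surface\jour Trans. Amer. Math. Soc.\vol350\yr1998\pages2547--2552\endref

\ref\key Fo\by J. Fogarty\paper Algebraic families on an algebraic surface\jour Amer. J. Math.\vol90\yr1968\pages511--521\endref

\ref\key F\by W. Fulton\book Intersection theory\bookinfo 2nd ed.\publ Springer\yr1998\endref

\ref\key GNR\by E. Gorsky, A. Negu\c t and J. Rasmussen\paper Flag Hilbert schemes, colored projectors and Khovanov--Rozansky homology\jour Adv. Math.\vol378\yr2021\endref

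\ref\key I\by A. Iarrobino\book Punctual Hilbert schemes\bookinfo Mem. Amer. Math. Soc., no. 188\yr1977\endref

\ref\key K\by S. Kleiman\paper Multiple-point formulas II: the Hilbert scheme\inbook Enumerative geometry (Sitges, 1987)\bookinfo Lecture Notes in Math. 1436\publ Springer\yr1990\pages101--138\endref

\ref\key Ko\by B. Kostant\paper On Whittaker vectors and representation theory\jour Invent. Math.\vol48\yr1978\pages101--184\endref

\ref\key L\by H. Lee\paper The full flag Hilbert scheme of nodal curves and the punctual Hilbert scheme of points of the cusp curve\paperinfo arXiv:0906.3097\endref

\ref\key R1\by Z. Ran\paper Geometry on nodal curves\paperinfo arXiv:math/0210209 (numbering as in the version of October 2002)\endref

\ref\key R2\by Z. Ran\paper A note on Hilbert schemes of nodal curves\paperinfo arXiv:math/0410037\endref

\ref\key R3\by Z. Ran\paper Structure of the cycle map for Hilbert schemes of families of nodal curves\paperinfo arXiv:0903.3693\endref

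\ref\key R4\by Z. Ran\paper Tautological module and intersection theory on Hilbert schemes of nodal curves\paperinfo arXiv:0905.2229\endref

\ref\key Ra\by M. Rankaviita\paper Hilbert schemes of points on plane curves via standard families\paperinfo arXiv:2611.26290\endref

\ref\key Re\by J. V. Rennemo\paper Homology of Hilbert schemes of points on a locally planar curve\paperinfo arXiv:1308.4104\endref

\ref\key RT\by T. Ryan and G. Taylor\paper Irreducibility and singularities of some nested Hilbert schemes\paperinfo arXiv:2106.06570\endref

\ref\key Sp\by N. Spaltenstein\paper The fixed point set of a unipotent transformation on the flag manifold\jour Indag. Math.\vol38\yr1976\pages452--456\endref

\endRefs
\enddocument
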